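# Policy gradient always finds an optimal policy, and may need a tower of exponentials to do so

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unmodified policy gradient with the tabular softmax parametrization, with no regularization, no exploration bonus and no assumption on the start distribution. We prove that single-trajectory REINFORCE, the random-horizon method of Zhang, Koppel, Zhu and Başar, and exact gradient ascent all converge almost surely to the globally optimal value in every finite discounted MDP, for every bounded non-summable sequence of step sizes. The exact-gradient case answers an open question of Agarwal, Kakade, Lee and Mahajan. For constant step sizes we find the exact asymptotic rates. We also show that the worst-case time to reach constant accuracy is a tower of exponentials: height linear in the number of states is necessary, and polynomial height suffices.

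## 1. Setting and results

### 1.1 The model and the algorithms

An MDP has $n$ states, $K\ge2$ actions per state, and a start distribution $\mu$. Action $a$ in state $s$ yields a random reward in $[0,1]$ with mean $r(s,a)$. The process then moves to $s'$ with probability $P(s'|s,a)$, and the episode ends with the remaining probability. We assume that the expected episode length is at most $H$, from every state and under every (possibly history-dependent) policy.

This covers every infinite-horizon $\gamma$-discounted MDP: multiply its transition kernel by $\gamma$ and take $H=1/(1-\gamma)$. It also covers finite-horizon MDPs. States that no policy can reach from $\mu$ are deleted. The distribution $\mu$ may be a point mass.

Write $V^\pi$, $Q^\pi$ and $A^\pi=Q^\pi-V^\pi$ for the value, action-value and advantage functions. A star denotes optimality. Put
$$\pi_\theta(a|s)=\frac{e^{\theta(s,a)}}{Z(s)},\qquad Z(s)=\sum_a e^{\theta(s,a)},\qquad J(\theta)=\sum_s\mu(s)V^{\pi_\theta}(s).$$
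We study the iteration
$$\theta_{t+1}=\theta_t+\eta_tg_t,\qquad 0<\eta_t\le\bar\eta<\infty,\qquad \Sigma_t:=\sum_{k<t}\eta_k\to\infty,$$
with deterministic step sizes. A subscript $t$ refers to the policy $\pi_t=\pi_{\theta_t}$. The direction $g_t$ is one of the following.

- **Exact gradient.** $g_t=\nabla J(\theta_t)$.
- **REINFORCE** [1]. Run one episode of $\pi_t$ and set $g_t=\sum_h\big(\sum_{k\ge h}r_k\big)\nabla\log\pi_t(a_h|s_h)$.
- **RPG** [2], for discounted MDPs. Draw $(s,a)$ from the normalized discounted occupancy measure and set $g_t=HY\,\nabla\log\pi_t(a|s)$. Here $Y$ is any of the three estimates of [2]: $\hat Q(s,a)$, $\hat Q(s,a)-\hat V(s)$, or $r+\gamma\hat V(s')-\hat V(s)$. A hat denotes a rollout sum $\sum_{h\le T}\gamma^{h/2}r_h$, with an independent horizon satisfying $\mathbb P(T\ge h)=\gamma^{h/2}$.

Thus in RPG, $Y=Y_1$ or $Y=Y_1-Y_2$, where $Y_1,Y_2\in[0,2H]$ have conditional means $Q_t(s,a)$ and $V_t(s)$.

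### 1.2 Previous results

Zhang, Koppel, Zhu and Başar [2] proved that RPG converges to stationary points for general smooth parametrizations. With periodically enlarged steps, and under a Fisher-information condition that tabular softmax does not satisfy, they obtained approximate second-order stationary points. The strongest later results that I know of for unmodified softmax policy gradient are these.

- **Exact gradients.** Agarwal, Kakade, Lee and Mahajan [3, Theorem 5.1] proved convergence to the optimum when $\mu(s)>0$ for *every* state. They left open whether this assumption can be dropped. Under the same assumption, Mei et al. [4] proved an $O(1/t)$ rate whose constant depends on the trajectory. Liu, Li and Wei [5] extended these results to any constant step size.
- **Sampled gradients.** Almost sure convergence to the optimum is known for bandits, with small [6] and then arbitrary [7] constant steps. Robertson et al. [8] proved it for finite-horizon MDPs with any constant step. For discounted MDPs, guarantees use a regularizer [9] or a start near the optimum [10].
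- **Lower bounds.** Li, Wei, Chi and Chen [11] showed that exact gradient ascent with uniform $\mu$ can need $\eta^{-1}n^{2^{\Omega(H)}}$ iterations.

### 1.3 New results

**Theorem 1 (global convergence).** For each of the three algorithms, every MDP, every $\mu$, every $\theta_0$ and all step sizes as above, almost surely $V_t(s)\to V^*(s)$ for every state $s$.

Ties between actions are allowed, and the step size may be an arbitrarily large constant. The main difficulty is that the MDP has cycles. Each state's action values depend on the noisy policy at the other states, so there is no last stage from which to start an induction.

Call an action *suboptimal* if $\Delta(s,a):=V^*(s)-Q^*(s,a)>0$. The *depth* of $s$ is the least number of suboptimal actions on a positive-probability path from the support of $\mu$ to $s$. Let $\log^{[j]}$ be the $j$-fold logarithm, with $\log^{[0]}t=t$. Let $\mathrm{Reg}_t=\sum_{k<t}(J^*-J(\theta_k))$.

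**Theorem 2 (exact rates).** For each of the three algorithms and any constant step size $\eta$, almost surely
$$\limsup_t\ \mathrm{Reg}_t/\log t\le n(K-1)/\eta .$$
Suppose also that each state has a unique optimal action, and that $n_0$ states have depth $0$. Then almost surely
$$\frac{\mathrm{Reg}_t}{\log t}\to\frac{n_0(K-1)}{K\eta},$$
and every state $s$ of depth $j$ satisfies
$$V^*(s)-V_t(s)=\big(\log^{[j]}t\big)^{-1+o(1)} .$$

These are pathwise statements, not bounds in expectation. For bandits, [7] proved logarithmic pathwise regret and conjectured the $1/\eta$ dependence.

Let $\operatorname{tow}(0)=1$ and $\operatorname{tow}(k+1)=2^{\operatorname{tow}(k)}$.

**Theorem 3 (tower lower bound).** For all integers $k,D\ge1$ there is a deterministic MDP with $n=O(Dk)$ states, two actions and one start state, such that the following holds for every discount $\gamma\in[1-\frac1{4n},1)$. Run any of the three algorithms from $\theta_0=0$ with any step sizes $\eta_t\le D$ (for RPG, $H\eta_t\le D$). Then, with probability at least $9/10$,
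$$J(\theta_t)\le J^*-\tfrac14\qquad\text{for all }t\le\operatorname{tow}(k).$$

**Theorem 4 (upper bounds).** Let $\theta_0=0$, $\eta_t\le H^{-2}$ and $0<\varepsilon\le1$. Put
$$L=\lceil2H\rceil\lceil\log_2(2H/\varepsilon)\rceil,\qquad \Gamma=\frac{600KH^4}{\varepsilon p},\qquad\psi(z)=e^{\Gamma(1+z)} .$$
Define $p$ and $\Sigma^*$ in either of two ways.

1. In general, $p$ is the smallest positive entry of $\mu$ and $P$, and $\Sigma^*$ is the $(n+1)L$-fold iterate of $\psi$ at $0$. This is at most $\operatorname{tow}(O(nL+\log^*\Gamma))$.
2. If $\mu$ has full support, $p=\min_s\mu(s)$ and $\Sigma^*=\Gamma^{2K^L}$.

Then $\|V^*-V_t\|_\infty\le\varepsilon$ for all $t$ with $\Sigma_t\ge\Sigma^*$. This holds surely for exact gradients. For REINFORCE and RPG it holds with probability at least $1-O(nH^{10}\varepsilon^{-2}\sum_t\eta_t^2)$.

For the sampled algorithms one can take $\eta_t=\eta(t+1)^{-2/3}$ with $\eta$ inverse-polynomially small, and then $(\Sigma^*/\eta)^3$ iterations suffice. So for all three algorithms, with tuned step sizes, the worst-case complexity is a tower.

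For exact gradients with constant step $\eta$, uniform $\mu$, and fixed $K$ and $\varepsilon$, part 2 gives $\eta^{-1}(nH)^{2^{O(H\log H)}}$ iterations. This has the same doubly exponential form as the lower bound of [11], with no trajectory-dependent constant.

**Scope.** The results concern tabular softmax, not the general parametrizations of [2]. The proof of Theorem 1 for sampled gradients uses nonnegative rewards. In a discounted MDP this can be arranged by adding a constant, which preserves the optimal policies but changes the iterates. The tower heights in Theorems 3 and 4 do not match, and I give no finite-time bound for sampled gradients with constant steps.

## 2. Preliminaries

Let $P^\pi$ be the substochastic transition matrix of $\pi$, and let $M^\pi=\sum_{h\ge0}(P^\pi)^h$. Then $M^\pi\ge I$ entrywise, and its row sums are at most $H$. The vector $d^\pi=\mu^\top M^\pi$ gives the expected number of visits to each state. We have $0\le V^\pi,Q^\pi\le H$. We use the standard policy gradient and performance difference identities (see [3]):
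$$\frac{\partial J}{\partial\theta(s,a)}=d^\pi(s)\pi(a|s)A^\pi(s,a),\tag{1}$$
$$V^{\pi'}(s)-V^\pi(s)=\sum_{s'}M^{\pi'}(s,s')\sum_a\pi'(a|s')A^\pi(s',a).\tag{2}$$
By Markov's inequality and the Markov property,
$$\mathbb P\big(\text{episode length}>j\lceil2H\rceil\big)\le2^{-j}.\tag{3}$$

Write $\mathbb E_t$ and $\mathbb P_t$ for conditioning on the history $\mathcal F_t$ before $g_t$ is drawn. We need three classical facts.

- **(M1)** If $X_t\ge0$ is $\mathcal F_{t+1}$-measurable, then $\sum X_t<\infty$ almost surely on $\{\sum\mathbb E_tX_t<\infty\}$.
- **(M2)** (Dubins–Savage [12].) For square-integrable martingale differences $D_t$ and $\lambda,x>0$,
$$\mathbb P\Big(\exists t:\ \sum_{k<t}D_k\ge x+\lambda\sum_{k<t}\mathbb E_kD_k^2\Big)\le\frac1{1+\lambda x}.$$
- **(M3)** (Lévy.) $\mathbb P_t(E)\to\mathbf 1_E$ almost surely, for every $E\in\mathcal F_\infty$.

### Two properties of the estimators

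The vector $\nabla\log\pi(a|s)$ is supported on row $s$, where it equals $e_a-\pi(\cdot|s)$.

**Lemma 5.** (A) All three algorithms satisfy $\mathbb E_tg_t=\nabla J(\theta_t)$ and $\sum_ag_t(s,a)=0$. For some $G=O(H^3)$,
$$\mathbb E_t|g_t(s,a)|\le G\,d_t(s)\pi_t(a|s),\qquad \mathbb E_t\,g_t(s,a)^2\le G\,d_t(s)\pi_t(a|s).$$

(B) For REINFORCE and RPG, for each $\epsilon>0$ there is $p>0$ with the following property. Let $U$ be a nonempty set of states, and let $\sigma(s)$ be actions with $\pi_t(\sigma(s)|s)A_t(s,\sigma(s))\ge\epsilon$ for all $s\in U$. Call the update *reinforcing* if
$$g_t(s,\cdot)=c_s\big(e_{\sigma(s)}-\pi_t(\cdot|s)\big)\ \text{ for all }s\in U,\qquad 0\le c_s\le 1/p,\qquad\max_{s\in U} c_s\ge p .$$
Then $\mathbb P_t(\text{reinforcing})\ge p\,\mathbb P_t(g_t|_U\ne0)$.

*Proof.* (A) Unbiasedness is (1), and the row sums vanish by inspection. The moment bounds are immediate for exact gradients and for RPG.

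For REINFORCE, let $L_h$ be the remaining length of the episode at step $h$, counting that step. Let $y_h=\mathbf 1\{s_h=s\}(\mathbf 1\{a_h=a\}+\pi_t(a|s))\le2$. Then
$$|g_t(s,a)|\le\sum_hy_hL_h,\qquad g_t(s,a)^2\le4\sum_hy_hL_h^3 .$$
Given the episode up to $a_h$, the third moment of $L_h$ is $O(H^3)$ by (3). Since $\mathbb E_t\sum_h y_h=2d_t(s)\pi_t(a|s)$, the bounds follow.

(B) The hypothesis gives $A_t(s,\sigma(s))\ge\epsilon$ and $\pi_t(\sigma(s)|s)\ge\epsilon/H$ on $U$.

For RPG, $g_t|_U\neq0$ requires the sampled state $s$ to lie in $U$. Given this, the action is $\sigma(s)$ with probability at least $\epsilon/H$. Then $Y\le2H$ has mean at least $\epsilon$, so $Y\ge\epsilon/2$ with probability at least $\epsilon/(4H)$.

For REINFORCE, $g_t|_U\ne0$ requires the episode to enter $U$. Condition on the episode up to its first entrance, at $s$. Let $\pi'$ follow $\sigma$ on $U$ and $\pi_t$ elsewhere. By (2), $V^{\pi'}(s)\ge\epsilon$. By (3) and the Paley–Zygmund inequality, the $\pi'$-return from $s$ is at least $\epsilon/2$ with probability at least some $2q=2q(\epsilon,H)>0$. With probability at least $q$, the remaining length is in addition at most $L_0=H/q$.

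Each such continuation has $\pi_t$-probability at least $(\epsilon/H)^{L_0}$ times its $\pi'$-probability. It produces an update of the stated form, with $0\le c_{s'}\le L_0^2$ on $U$ and $c_s\ge\epsilon/2$. ∎

### Three clocks

Put $w_t(s)=\eta_td_t(s)$, and define
$$\tau_t(s)=\sum_{k<t}w_k(s),\qquad N_t(s,a)=\sum_{k<t}w_k(s)\pi_k(a|s),\qquad u_t(s)=\sum_{k<t}\frac{w_k(s)}{Z_k(s)} .$$
By (A), the sum $\sum_a\theta_t(s,a)$ is conserved. By Jensen's inequality, $Z_t(s)$ is therefore bounded away from $0$, and all three clocks have bounded increments.

The clock $u$ is useful because it is related in the same way to *every* action $a$:
$$u_{t+1}(s)-u_t(s)=e^{-\theta_t(s,a)}\big(N_{t+1}(s,a)-N_t(s,a)\big).\tag{4}$$
Summing the flow equation for $d_k$ over $k<t$ gives
$$\tau_t(s')=\mu(s')\Sigma_t+\sum_{s,a}N_t(s,a)P(s'|s,a).\tag{5}$$
The accumulated conditional variance of $\theta_t(s,a)$ is at most $\bar\eta GN_t(s,a)$. Apply (M2) with both signs, letting $x\to\infty$ and then $\lambda\to0$. Almost surely on $\{N_\infty(s,a)=\infty\}$,
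$$\theta_t(s,a)=\sum_{k<t}A_k(s,a)\big(N_{k+1}(s,a)-N_k(s,a)\big)+o(N_t(s,a)).\tag{6}$$

## 3. The algorithm explores by itself

That softmax policy gradient tries every action infinitely often was shown in [8], building on [7]. The next lemma gives a version for all our algorithms and step sizes. It also controls the advantages without assuming that they converge.

**Lemma 6.** Almost surely, for all $s$ and $a$,
$$\tau_\infty(s)=u_\infty(s)=N_\infty(s,a)=\infty\qquad\text{and}\qquad\liminf_tA_t(s,a)\le0 .$$

*Proof.* Fix $s$ and drop it from the notation. We first show that $\tau_\infty=\infty$ implies $u_\infty=\infty$. Suppose $u_\infty<\infty$. By (A) and (4),
$$\mathbb E_t\big[|\theta_{t+1}(a)-\theta_t(a)|\,\mathbf 1\{\theta_t(a)\le0\}\big]\le G(u_{t+1}-u_t).$$
By (M1), the steps that $\theta(a)$ takes from nonpositive positions have finite total length. Choose a time after which their total length is less than $1$. If $\theta(a)$ is ever at most $-1$ after that time, it stays forever within distance $1$ of that value.

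So every logit at $s$ is bounded below. Their sum is conserved, so they are also bounded above. Hence $Z_t$ is bounded and $\tau_\infty<\infty$, as required.

Next, if $N_\infty(a)<\infty$, then $\theta_t(a)$ converges by (A) and (M1), and (4) gives $u_\infty<\infty$. Therefore $\tau_\infty(s)=\infty$ implies $N_\infty(s,a)=\infty$ for all $a$.

By (5), $\tau_\infty=\infty$ on the support of $\mu$, and this property passes along every transition of positive probability. So it holds at every state.

Finally, suppose $\liminf A_t(a)>0$. By (6), eventually $\theta_t(a)\ge cN_t(a)$ for some $c>0$. Since $N_t(a)$ has bounded increments, (4) gives $u_\infty<\infty$, a contradiction. ∎

**Proof of Theorem 1 for exact gradients.** The increment $\xi(a)=\eta_tg_t(s,a)$ has the sign of $A_t(s,a)$. Hence $\sum_a\pi_{t+1}(a|s)A_t(s,a)$ is a positive multiple of
$$\sum_a\pi_t(a|s)A_t(s,a)(e^{\xi(a)}-1)\ge0 .$$
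By (2), $V_{t+1}\ge V_t$, as observed in [5]. So $V_t$ converges to some $V_\infty\le V^*$. Lemma 6 gives
$$r(s,a)+\sum_{s'}P(s'|s,a)V_\infty(s')\le V_\infty(s)\quad\text{for all }s,a .$$
Iterating this inequality along an optimal policy gives $V^*\le V_\infty$. ∎

## 4. Proof of Theorem 1 for sampled gradients

With large noisy steps the values are not monotone, even in expectation. We use two lemmas in place of monotonicity.

The first says that a rare action with negative advantage stays rare, whatever the other advantages do. This is how we handle ties, where the dominant logits may fluctuate forever.

**Lemma 7 (barrier).** For all $\alpha,\delta>0$ there is $\delta'\in(0,\delta]$ such that the following holds for every $t_0$ and every pair $(s,b)$. If $\pi_{t_0}(b|s)\le\delta'$, then with $\mathbb P_{t_0}$-probability at least $1-\delta$ we have $\pi_t(b|s)\le\delta$ for every $t\geq t_0$ such that $A_k(s,b)\le-\alpha$ for all $t_0\le k<t$.

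*Proof.* Drop $s$. Choose $m>0$ with $KHe^{-m}\le\alpha/2$, and define
$$F(\theta)=\sum_a\big(\theta(a)-\theta(b)+m\big)_+ .$$
With $z=\max_a\theta(a)-\theta(b)$, we have $z\le F\le K(z+m)$ and $e^{-z}/K\le\pi(b)\le e^{-z}$. So $F$ is large exactly when $\pi(b)$ is small.

Let $\xi=\eta_tg_t(s,\cdot)$ and $I=\{a:\theta_t(a)>\theta_t(b)-m\}$. Note that $b\in I$. Keeping only the terms in $I$ and using $\sum_a\xi(a)=0$, we get
$$F(\theta_{t+1})-F(\theta_t)\ \ge\ \sum_{a\in I}\big(\xi(a)-\xi(b)\big)\ =\ -|I|\xi(b)-\sum_{a\notin I}\xi(a)\ =:\ \chi_t .$$
The last expression involves only $b$ and actions with $\pi_t(a)\le e^{-m}\pi_t(b)$. So when $A_t(b)\le-\alpha$, property (A) gives
$$\mathbb E_t\chi_t\ge\tfrac\alpha2\,w_t\pi_t(b),\qquad\mathbb E_t\chi_t^2\le K^2\bar\eta G\,w_t\pi_t(b).$$

Apply (M2) with $\lambda=\alpha/(2K^2\bar\eta G)$ and $x=1/(\lambda\delta)$. With probability at least $1-\delta$, we have $F(\theta_t)\ge F(\theta_{t_0})-x$ at all the times in question. It remains to take $\delta'$ small enough. ∎

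Let $\Pi$ be the compact set of all stationary policies, including those with zero entries. Put $\Phi(\pi)=\sum_sV^\pi(s)$. Unlike $J$, this potential registers an improvement at a state however rarely that state is visited.

**Lemma 8 (escape).** Let $\bar\pi\in\Pi$ satisfy $V^{\bar\pi}\ne V^*$. There are a relatively open neighborhood $O$ of $\bar\pi$ and constants $c,q>0$ such that, for every $t_0$, on the event $\{\pi_{t_0}\in O\}$,
$$\mathbb P_{t_0}\big(\exists t\ge t_0:\ \Phi(\pi_t)\ge\Phi(\bar\pi)+c\big)\ge q .$$

*Proof.* Write $\bar A=A^{\bar\pi}$. It has a positive entry, because $\bar\pi$ is not optimal. Let $2\alpha$ be the smallest nonzero value of $|\bar A(s,a)|$. Put $\ell_s(\pi)=\sum_a\pi(a|s)\bar A(s,a)$, so that $\ell_s(\bar\pi)=0$. By (2),
$$\Phi(\pi)-\Phi(\bar\pi)=\sum_sm^\pi(s)\,\ell_s(\pi),\qquad m^\pi(s)\ge1,\qquad\sum_sm^\pi(s)\le nH,\tag{7}$$
where $m^\pi$ is the vector of column sums of $M^\pi$.

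Let $v_s(a)=\bar\pi(a|s)\bar A(s,a)$ and $U=\{s:v_s\ne0\}$. Outside $U$, the policy $\bar\pi$ uses only actions with $\bar A=0$. For $s\in U$, let $\sigma(s)$ maximize $v_s$. This maximum is positive, because the entries of $v_s$ sum to zero. Take $p$ from (B) with $\epsilon=\frac12\min_{s\in U}v_s(\sigma(s))$. If $U$ is empty, all statements about it below are vacuous.

**Step 1: a region with nearly constant advantages.** For $\rho>0$, let $R$ be the set of policies $\pi$ such that

- $\|\pi(\cdot|s)-\bar\pi(\cdot|s)\|_1\le\rho$ for all $s\in U$, and
- $\pi(a|s)\le\rho$ whenever $s\notin U$ and $\bar A(s,a)\ne0$.

This is a neighborhood of $\bar\pi$. On $R$ we have $|\ell_s|\le KH\rho$ for all $s$. So by (2), $A^\pi\to\bar A$ uniformly on $R$ as $\rho\to0$.

We claim that $\rho,\kappa>0$ can be chosen so that the following hold for all $\pi=\pi_\theta\in R$.

(a) $\|A^\pi-\bar A\|_\infty\le\alpha$, and $\pi(\sigma(s)|s)A^\pi(s,\sigma(s))\ge\epsilon$ for $s\in U$.

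(b) $\sum_a\frac{\partial\ell_s}{\partial\theta(s,a)}\,\pi(a|s)A^\pi(s,a)\ge(G+1)\kappa$ for $s\in U$.

(c) For $s\in U$ and $0\le z\le\bar\eta/p$, adding $z(e_{\sigma(s)}-\pi(\cdot|s))$ to $\theta(s,\cdot)$ increases $\ell_s$ by at least $3\kappa z$.

Part (a) holds for small $\rho$. In (b), the derivative equals $\pi(a|s)(\bar A(s,a)-\ell_s(\pi))$, so the sum tends uniformly to $\|v_s\|_2^2>0$ as $\rho\to0$.

For (c), the increase divided by $z$ extends to a continuous function of $(\pi(\cdot|s),z)$ on a compact set. So it suffices to bound it below at $\bar\pi$. Drop $s$ and put $\xi=z(e_\sigma-\bar\pi)$. The increase is then
$$\frac{\sum_av(a)(e^{\xi(a)}-1)}{\sum_a\bar\pi(a)e^{\xi(a)}} .$$
The denominator is at most $e^z$. In the numerator:

- the term $a=\sigma$ is at least $zv(\sigma)(1-\bar\pi(\sigma))$;
- each other term with $v(a)>0$ is at least $-zv(\sigma)\bar\pi(a)$;
- each term with $v(a)\le0$ is nonnegative.

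The increase is therefore at least $ze^{-z}v(\sigma)\,\bar\pi(\{a:v(a)<0\})$. The last factor is positive, which proves (c).

Now set $c_0=\rho\min(\kappa/4,2\alpha)$, and fix $\delta\in(0,\rho)$ with $nKH^2\delta\le c_0/2$. Let $T$ be the first time $t\ge t_0$ with $\pi_t\notin R$. By (a), one fixed pair has advantage at least $\alpha$ throughout $R$. So $T<\infty$ almost surely, by Lemma 6.

**Step 2: with positive probability, the states in $U$ gain in proportion to how far they move.** For $s\in U$ put
$$X_t(s)=\ell_s(\pi_t)-\kappa\sum_{t_0\le k<t}\|\eta_kg_k(s,\cdot)\|_1 .$$
Let $f(x)=1/(1+e^{-\beta x})$, with $\beta$ so large that $f(-\delta)<4^{-n}$, and define
$$W_t=\prod_{s\in U}f(X_t(s))\in(0,1].$$
Since $f(0)=\frac12$, we can take $O\subset R$ so small that $W_{t_0}\ge3^{-n}$. Whenever $W_t\ge4^{-n}$, every $X_t(s)$ lies in $[-\delta,H]$.

Let $T'$ be the minimum of $T$ and the first time at which $W_t<4^{-n}$. We claim that $W^\nu_{t\wedge T'}$ is a submartingale for some $\nu\ge1$ that does not depend on $t_0$ or $\theta_{t_0}$. Let $t_0\le t<T'$.

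*Small steps.* Write $\xi_s=\eta_tg_t(s,\cdot)$. The first two derivatives of $\ell_s$ in $\theta$ are globally bounded. So $X_{t+1}(s)-X_t(s)=O(\|\xi_s\|)$, and more precisely
$$X_{t+1}(s)-X_t(s)=\langle\nabla\ell_s,\xi_s\rangle-\kappa\|\xi_s\|_1+O(\|\xi_s\|^2).$$
By (A) and (b), the first two terms together have conditional mean at least $\kappa w_t(s)$. Also $\mathbb E_t\|\xi_s\|_2^2\le G\eta_tw_t(s)$.

The function $x\mapsto\prod_s f(x_s)$ has globally bounded first and second derivatives. Its partial derivatives are bounded below by a positive constant on $[-\delta,H]^U$. Taylor's theorem gives constants $c_1,C_1>0$ with
$$\mathbb E_tW_{t+1}-W_t\ge(c_1-C_1\eta_t)\sum_{s\in U}w_t(s).$$
If $\eta_t\le\eta_*:=c_1/C_1$, Jensen's inequality yields $\mathbb E_tW_{t+1}^\nu\ge W_t^\nu$ for every $\nu\ge1$.

*Large steps.* Suppose $\eta_t>\eta_*$. If $g_t|_U=0$, then $W_{t+1}=W_t$. If the update is reinforcing, then $\|\xi_s\|_1\le 2\eta_tc_s$, so by (c) each $X(s)$ increases by at least $\kappa\eta_tc_s$. In that case $W_{t+1}\ge\omega W_t$, where
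$$\omega=\min_{x\in[-\delta,H]}\frac{f(x+\kappa\eta_*p)}{f(x)}>1 .$$
Choose $\nu\ge1$ with $p\omega^\nu\ge1$. By (a) and (B),
$$\mathbb E_tW_{t+1}^\nu\ge W_t^\nu\big[\mathbb P_t(g_t|_U=0)+p\omega^\nu\,\mathbb P_t(g_t|_U\ne0)\big]\ge W_t^\nu .$$

This proves the claim. By optional stopping,
$$\mathbb P_{t_0}(W_{T'}\ge4^{-n})\ge3^{-n\nu}-4^{-n\nu}=:2q>0 .$$
On this event $T'=T$, and
$$X_T(s)\ge-\delta\quad\text{for all }s\in U.\tag{8}$$

**Step 3: the other states lose almost nothing.** If $s\notin U$ and $\bar A(s,b)<0$, then $\bar\pi(b|s)=0$, and $A_t(s,b)\le-\alpha$ for $t_0\le t<T$. Apply Lemma 7 with tolerance $\min(\delta,q/(nK))$, shrinking $O$ accordingly. With probability at least $1-q$,
$$\pi_T(b|s)\le\delta\quad\text{for all such }(s,b).\tag{9}$$

**Step 4: the exit from $R$ is upward.** Shrink $O$ further, so that each row of a policy in $O$ is within $\rho/2$ of the corresponding row of $\bar\pi$ in $\ell^1$. With probability at least $q$, both (8) and (9) hold. Then $\ell_s(\pi_T)\ge-KH\delta$ for every $s$. Since $\pi_T\notin R$ and $\delta<\rho$, one of two things has happened.

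- Some row $s\in U$ of the policy has moved by at least $\rho/2$ since time $t_0$. Softmax is $2$-Lipschitz in $\ell^1$, so the logits at $s$ have travelled at least $\rho/4$. By (8), $\ell_s(\pi_T)\ge\kappa\rho/4-\delta$.
- Some $s\notin U$ has an action with $\bar A(s,a)>0$ and $\pi_T(a|s)>\rho$. Then $\ell_s(\pi_T)\ge2\alpha\rho-KH\delta$.

In either case (7) gives $\Phi(\pi_T)-\Phi(\bar\pi)\ge c_0-nKH^2\delta\ge c_0/2=:c$. ∎

**Completion of the proof of Theorem 1.** Shrink each neighborhood from Lemma 8 so that $\Phi<\Phi(\bar\pi)+c$ on it. Countably many of them, say $O_i$ with centers $\bar\pi_i$ and gains $c^{(i)}$, cover the non-optimal policies.

Apply (M3) to the events $\{\exists t\ge k:\Phi(\pi_t)\ge\Phi(\bar\pi_i)+c^{(i)}\}$. Almost surely, for every $i$,
$$\pi_t\in O_i\text{ infinitely often}\quad\Longrightarrow\quad\limsup_t\Phi(\pi_t)\ge\Phi(\bar\pi_i)+c^{(i)} .$$
Take a limit point of $(\pi_t)$ at which $\Phi$ equals $\limsup_t\Phi(\pi_t)$. By the display it lies in no $O_i$, so it is optimal.

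It remains to show that the process stays near the optimal policies. Let $h(\pi)$ be the largest probability that $\pi$ gives to a suboptimal action. (If there are no suboptimal actions, there is nothing to prove.) By (2),
$$V^*(s)-V^\pi(s)=\sum_{s',a}M^\pi(s,s')\,\pi(a|s')\,\Delta(s',a).\tag{10}$$
So $h$ vanishes exactly at the optimal policies, and we have shown that $\liminf h(\pi_t)=0$.

Let $2\alpha$ now be the smallest positive gap $\Delta(s,a)$. For all sufficiently small $\delta\le1/(2nK)$, (10) shows that $h(\pi)\le\delta$ forces $A^\pi\le-\alpha$ at every suboptimal pair. By Lemma 7, a union bound and induction on time, $h(\pi_t)\le\delta'$ implies
$$\mathbb P_t\big(h(\pi_k)\le\delta\text{ for all }k\ge t\big)\ge\tfrac12 .$$
Since $h(\pi_t)\le\delta'$ infinitely often, (M3) shows that almost surely $h(\pi_t)\le\delta$ eventually. Thus $h(\pi_t)\to0$, and (10) finishes the proof. ∎

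## 5. Proof of Theorem 2

Let $b$ be suboptimal at $s$. By Theorem 1, $A_t(s,b)\to-\Delta(s,b)$. By Lemma 6 and (6), $\theta_t(s,b)\sim-\Delta(s,b)N_t(s,b)$. Now sum (4). Since $N_t$ has bounded increments, comparison with an integral gives
$$-\theta_t(s,b)\ \sim\ \Delta(s,b)N_t(s,b)\ \sim\ \log u_t(s).\tag{11}$$
By (10), $\eta\,\mathrm{Reg}_t=\sum_{s,b}\Delta(s,b)N_t(s,b)$. As $u_t(s)=O(t)$, the first assertion follows.

Now assume that each state has a unique optimal action $a^*(s)$. Conservation of the logit sum and (11) give $\theta_t(s,a^*(s))\sim(K-1)\log u_t(s)$. So $Z_t(s)=u_t(s)^{K-1+o(1)}$. Summing $\tau_{t+1}-\tau_t=Z_t(u_{t+1}-u_t)$ gives $\tau_t(s)=u_t(s)^{K+o(1)}$. Therefore, for every suboptimal $b$,
$$\Delta(s,b)N_t(s,b)\sim\tfrac1K\log\tau_t(s),\qquad\pi_t(b|s)=\tau_t(s)^{-1+o(1)}.\tag{12}$$

We claim that $\tau_t(s)=\Theta(\log^{[j]}t)$ when $s$ has depth $j$.

For the lower bound, apply (5) along a path to $s$ that uses $j$ suboptimal actions. An optimal action has $N_t\sim\tau_t$. A suboptimal one has $N_t=\Theta(\log\tau_t)$ by (12).

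For the upper bound, (5) and $N_t(s,a^*(s))\le\tau_t(s)$ give the entrywise inequality
$$\tau_t^\top\le\Big(\eta t\,\mu^\top+\sum_{(s,b)\text{ suboptimal}}N_t(s,b)P(\cdot|s,b)\Big)M^{\pi^*}.$$
At a state of depth at least $j+1$, the $\mu$ term vanishes, and only states $s$ of depth at least $j$ contribute to the sum. Induction on $j$, using (12), proves the claim.

Summing the first part of (12) over all suboptimal pairs now gives $\eta\,\mathrm{Reg}_t\sim n_0\frac{K-1}K\log t$. Finally, (10) and (2) give
$$\sum_b\pi_t(b|s)\Delta(s,b)\ \le\ V^*(s)-V_t(s)\ \le\ H\sum_{s'}M^{\pi^*}(s,s')\big(1-\pi_t(a^*(s')|s')\big).$$
Only states of depth at most that of $s$ contribute on the right. So the second part of (12) gives the stated rate. ∎

## 6. Proof of Theorem 3

The idea is that each tempting exit along a corridor lets through only the logarithm of the traffic that reaches it.

**The MDP.** There are $2k$ *corridor* states $1,\dots,2k$, then $m$ *lock* states $2k+1,\dots,2k+m$, and one absorbing state with no reward. The start state is $1$. The two actions are:

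- *quit*, which leads to the absorbing state. It pays $r_i=\frac12-\frac i{8k}$ at corridor state $i$, and $0$ in the lock.
- *go*, which leads to the next state and pays $0$. At the last lock state it instead pays $1$ and leads to the absorbing state.

Put
$$\alpha=\frac1{8k},\qquad y=\frac{80D}\alpha,\qquad B=\frac{2e^{2y}}\alpha .$$
Choose $m=O(Dk)$ so that $6m(2/3)^mB^2\le1/20$. In particular $(2/3)^m\le1/8$. Always choosing *go* shows that $J^*\ge\gamma^n\ge3/4$.

Write $x_t(i)=\theta_t(i,\text{go})=-\theta_t(i,\text{quit})$ and $p_t(i)=\pi_t(\text{go}|i)=1/(1+e^{-2x_t(i)})$. Let $T$ be the first time at which some lock state has $x_t>1/3$.

For $t<T$, every lock state has $p_t\le2/3$, so $V_t(2k+1)\le(2/3)^m\le1/8$. Backward induction along the corridor gives, for $t<T$,
$$J(\theta_t)\le\tfrac12,\qquad Q_t(i,\text{go})\le Q_t(i,\text{quit})-\alpha\quad(1\le i\le2k).\tag{13}$$
It therefore suffices to prove that $\mathbb P(T>\operatorname{tow}(k))\ge9/10$.

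**Most corridor states take a logarithm.** Fix a corridor state $i$ and drop it from the notation. Let $E_t=\sum_{j<t}w_jp_j(1-p_j)$.

For $t<T$, (1) and (13) show that $x_{t+1}-x_t$ has conditional mean at most $-\alpha(E_{t+1}-E_t)$. Its conditional variance is at most $D(E_{t+1}-E_t)$. This is because an episode visits $i$ at most once, and every return and every estimate $Y$ has absolute value at most $1$.

Apply (M2) with $\lambda=\alpha/(2D)$ and threshold $y$. With probability at least $40/41$,
$$x_t\le y-\tfrac\alpha2E_t\qquad\text{for all }t\le T .$$
Call $i$ *tight* if this holds. By Markov's inequality, at least $k$ corridor states are tight with probability at least $19/20$.

Let $i$ be tight, let $t\le T$, and write $N_t=N_t(i,\text{go})$. Up to time $T$ we have $1-p_t\ge e^{-2y}/2$. Hence $E_t\ge e^{-2y}N_t/2$, and
$$p_t\le e^{2x_t}\le e^{2y}e^{-N_t/B}.$$
Since $N_{t+1}-N_t=w_tp_t\le D\le B$, it follows that
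$$e^{N_{t+1}/B}-e^{N_t/B}\le\frac2B\,e^{N_t/B}p_tw_t\le w_t .$$
Sum this inequality and use $\tau_t(i+1)=\gamma N_t$:
$$\tau_t(i+1)\le B\log\big(1+\tau_t(i)\big)\qquad(t\le T).$$
At every corridor state, tight or not, we also have $\tau_t(i+1)\le\tau_t(i)$.

Let $t\le\min(T,\operatorname{tow}(k))$. Then $\tau_t(1)\le Dt\le B^2\operatorname{tow}(k)$. For $z\ge1$ we have $B\log(1+B^22^z)\le B^2z$, so each tight state removes one level of the tower. If at least $k$ states are tight, we obtain
$$\tau_t(2k+1)\le B^2\qquad\text{for all }t\le\min(T,\operatorname{tow}(k)).\tag{14}$$

**The lock barely moves.** For all three algorithms and every lock state $j$,
$$\mathbb E_t|g_t(j,\text{go})|\le2d_t(j)V_t(j)=2d_t(2k+1)V_t(2k+1).$$
So for $t<T$, the conditional expected total movement of the $m$ lock variables $x_t(j)$ in step $t$ is at most $2m(2/3)^mw_t(2k+1)$.

Sum over those $t$ with $t<T$ and $\tau_{t+1}(2k+1)\le B^2$. This condition is $\mathcal F_t$-measurable, so the expected total movement over these steps is at most $2m(2/3)^mB^2$. By Markov's inequality and the choice of $m$, this movement is at most $1/3$ with probability at least $19/20$.

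Suppose that this event and (14) both hold. If $T\le\operatorname{tow}(k)$, then every step before $T$ is counted, so $x_T(j)\le1/3$ at every lock state. This contradicts the definition of $T$. Hence $T>\operatorname{tow}(k)$ with probability at least $9/10$. ∎

## 7. Proof of Theorem 4

We show that the algorithm carries out one step of value iteration whenever all the clocks $u_t(s)$ have grown by a fixed factor.

**A good event.** Put $\zeta=\varepsilon/(6H)$ and $\bar\theta_t=\sum_{k<t}\eta_k\nabla J(\theta_k)$. Consider the event
$$\|\theta_t-\bar\theta_t\|_\infty\le\log2\quad\text{and}\quad V_{t'}\ge V_t-\zeta\qquad\text{for all }t\le t'.\tag{15}$$
For exact gradients it holds surely, by Section 3.

For sampled gradients put $v=\sum_t\eta_t^2$. By (A), $\mathbb E_t\|g_t\|_2^2\le GH$. Doob's inequality shows that the first condition fails with probability $O(GHv)$.

Differentiating the Bellman equation twice shows that $\theta\mapsto V^{\pi_\theta}(s)$ has gradient norm $O(H^2)$ and Hessian norm $O(H^3)$. By (1), applied also with start state $s$, we have $\langle\nabla V_t(s),\nabla J(\theta_t)\rangle\ge0$. Therefore
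$$V_{t+1}(s)-V_t(s)\ge\eta_t\big\langle\nabla V_t(s),\,g_t-\mathbb E_tg_t\big\rangle-O(H^3)\,\eta_t^2\|g_t\|_2^2 .$$
The first terms sum to a martingale of total variance $O(GH^5v)$. The second terms have expected total size $O(GH^4v)$. By the inequalities of Doob and Markov and a union bound over $s$, (15) fails with probability
$$O(nGH^5v/\zeta^2)=O(nH^{10}v/\varepsilon^2).$$
Assume (15) from now on.

**One Bellman backup.** Fix $s$ and drop it from the notation. The increment $\xi=\bar\theta_{t+1}(a)-\bar\theta_t(a)$ satisfies $|\xi|\le\eta_tH^2\le1$. By (4),
$$e^{-\bar\theta_t(a)}\xi=e^{\theta_t(a)-\bar\theta_t(a)}A_t(a)\,(u_{t+1}-u_t).$$
We have $e^{-\xi}-1\le2|\xi|$ on $[-1,1]$ and $e^{-\xi}-1\le-\xi/2$ on $[0,1]$. So in step $t$, the quantity $e^{-\bar\theta(a)}$

- increases by at most $4H(u_{t+1}-u_t)$, and
- decreases by at least $\frac\zeta4(u_{t+1}-u_t)$ if $A_t(a)\ge\zeta$.

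Put $y_t=1+4Hu_t$. The first point gives $e^{-\bar\theta_t(a)}\le y_t$ for every $a$. The entries of $\bar\theta_t$ at $s$ sum to zero, as do those of $\theta_t$. So $2\le Z_t\le2Ky_t^{K-1}$, and hence
$$\tau_t\le Ky_t^K,\qquad y_t\le1+2H^2\Sigma_t.\tag{16}$$

Suppose $y_{t'}\ge(1+16H/\zeta)y_t$, and fix an action $a$. There must be a time $j\in[t,t')$ with $A_j(a)<\zeta$. Otherwise the second point would give
$$0<e^{-\bar\theta_{t'}(a)}\le y_t-\frac{\zeta(y_{t'}-y_t)}{16H}\le0 .$$
For this $j$, (15) gives $V_{t'}(s)\ge V_j(s)-\zeta\ge Q_j(s,a)-2\zeta\ge Q_t(s,a)-3\zeta$.

Combining this with (16), we conclude that
$$\min_s\tau_{t'}(s)\ \ge\ \phi(\Sigma_t),\qquad\text{where }\phi(z)=K\big(200H^4(1+z)/\varepsilon\big)^K,\tag{17}$$
implies
$$V^*-V_{t'}\le P^{\pi^*}(V^*-V_t)+\frac\varepsilon{2H}\mathbf 1 .$$

Set $t_0=0$, and let $t_{i+1}$ be the first $t'$ that satisfies (17) with $t=t_i$. Condition (17) persists for later $t'$. So for every $t\ge t_L$, (3) gives
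$$\|V^*-V_t\|_\infty\le H\|(P^{\pi^*})^L\|_\infty+\frac\varepsilon{2H}\|M^{\pi^*}\|_\infty\le\varepsilon .$$
It remains to show that $\Sigma_{t_L}\le\Sigma^*$. Note that $\Sigma_t$ has increments at most $1$.

**Full support.** Here $\tau_t(s)\ge p\Sigma_t$ for every $s$, by (5). Therefore
$$1+\Sigma_{t_{i+1}}\le2+\phi(\Sigma_{t_i})/p\le\big(\Gamma(1+\Sigma_{t_i})\big)^K .$$
This gives $\log(1+\Sigma_{t_L})\le(K+\dots+K^L)\log\Gamma\le2K^L\log\Gamma$.

**General $\mu$.** We have $e^{-\theta_t(s,a)}\le2e^{-\bar\theta_t(s,a)}\le2e^{HN_t(s,a)}$. Summing (4) gives $y_t(s)\le8e^{HN_t(s,a)}$ for every $a$. If $P(s'|s,a)>0$, then (5) and (16) yield
$$\tau_t(s)\le K8^Ke^{KH\tau_t(s')/p}\le\psi(\tau_t(s')).$$

Every state is within $n-1$ transitions of the support of $\mu$, and $\tau_t\ge p\Sigma_t$ on that support. Also $\phi\le\psi$. So (17) holds as soon as $p\Sigma_{t'}\ge\psi^{\circ n}(\Sigma_t)$. Since $1+z/p\le\psi(z)$, we get $\Sigma_{t_{i+1}}\le\psi^{\circ(n+1)}(\Sigma_{t_i})$, and hence $\Sigma_{t_L}\le\Sigma^*$.

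The stated bound on the tower height follows from $\psi(z)\le2^{2^z}$ for $z\ge\Gamma$. ∎
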